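# Heegaard Floer homology of separating Dehn twists, and lattice homology in positive genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the Heegaard Floer homology of the mapping torus of every nonzero power of every separating Dehn twist, as a graded $\mathbb F_2[U]$-module, in every spin$^c$ structure. Jabuka and Mark treated curves that cut off genus one, in non-torsion spin$^c$ structures. The proof extends lattice homology to plumbing trees of surfaces of arbitrary genus, which covers all separating multitwists. We also show that over $\mathbb Z$, unlike in genus one, torsion of every prime order occurs in non-torsion spin$^c$ structures.

## 1. Introduction

Coefficients are in $\mathbb F=\mathbb Z/2$ unless stated otherwise. $HF^-$ denotes the $U$-completed theory, which is isomorphic to $HF^+$ in non-torsion spin$^c$ structures.

Let a curve $c$ separate $\Sigma_g$ into pieces of genera $a,b\ge1$, and let $M_{a,b,n}$ be the mapping torus of $t_c^n$. Let $\mathfrak s_k$ be the spin$^c$ structure whose Chern class is $2k$ on the fibre and vanishes on the tori swept out by curves disjoint from $c$. By adjunction and conjugation, only the $\mathfrak s_k$ with $0\le k\le g-1$ need be considered. Their Floer homology is relatively $\mathbb Z/2k$-graded. Put $d=g-1-k$.

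### Previous results

* Jabuka and Mark computed $HF^+(M_{1,b,n},\mathfrak s_k;\mathbb Z)$ for $k\neq0$, first for $n=\pm1$ [JM1, Theorem 1.3] and then for all $n\ne0$ [JM2]. Baldwin [B] treated further monodromies supported on a one-holed torus. The case $n=0$ is in [OS1, JM3].
* Hutchings and Sullivan computed the periodic Floer homology for $n=1$ and $a,b\ge 2d$ [HS, Theorem 5.4]. Cotton-Clay [C] treated $d=1$ for general mapping classes. These results translate to $HF^+$ by [LT, KLT].
* Hanselman [H] gave an algorithm for $\widehat{HF}$ of graph manifolds. Vidyarthi [V] computed the knot complex, and part of the flip map, of the open book of a single boundary twist.
* Zemke [Z3] proved that Némethi's lattice homology [N] computes $HF^-$ for plumbing trees of *spheres*. He asked whether it extends to surfaces of higher genus and to self-plumbings.

### New results

Fix $n\ge1$ and $k\ge0$. Define functions on $\mathbb Z$ by
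$$s(m)=\lfloor m/n\rfloor,\qquad q(0)=0,\qquad q(m+1)=q(m)+s(m).$$
Let $\mathcal T_\delta(\ell)$ be $\mathbb F[U]/U^\ell$ with generator in degree $\delta$. It is zero for $\ell\le0$, and $\mathcal T_\delta(\infty)=\mathbb F[[U]]$. For $0\le i\le a$ and $0\le j\le b$, put $\alpha=\min(i,j-k)$, $\beta=\min(i,j+k)$, and
$$\begin{aligned}\lambda_m&=\min\{\alpha+s(m),\ \beta-s(m-1)\},&\delta_m&=i+j-2q(m),\\ \lambda'_m&=\min\{\alpha+s(m-1),\ \beta-s(m)\},&\delta'_m&=1-i-j-2q(m)+2\lambda'_m.\end{aligned}$$
Let $m_0=0$ if $i\le j$, and $m_0=kn$ if $i>j$. Set
$$Z_{ij}=\begin{cases}\emptyset&|i-j|<k,\\ \{m_0\}&|i-j|\ge k,\ ij=0,\\ \{m_0,m_0+1\}&|i-j|\ge k,\ ij>0,\end{cases}\qquad \mathcal E_m=\begin{cases}\mathcal T_{\delta_m}(\max(i,j)-k)&k>0,\\ \mathcal T_{i+j}(\infty)\oplus\mathcal T_{1-|i-j|}(\infty)&k=0.\end{cases}$$
Finally, let $\mu_{ij}=\binom{2a}{a+i}\binom{2b}{b+j}$, except that $\mu_{00}=\frac12\binom{2a}{a}\binom{2b}{b}+2^{g-1}$.

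**Theorem 1.** *For all $a,b,n\ge1$ and $k\ge0$, there is an isomorphism of relatively graded $\mathbb F[[U]]$-modules*
$$HF^-(M_{a,b,n},\mathfrak s_k)\cong\bigoplus_{i=0}^a\bigoplus_{j=0}^b\Big(\bigoplus_{m\in Z_{ij}}\mathcal E_m\ \oplus\bigoplus_{m\in\mathbb Z\setminus Z_{ij}}\mathcal T_{\delta_m}(\lambda_m)\ \oplus\ \bigoplus_{m\in\mathbb Z}\mathcal T_{\delta'_m}(\lambda'_m)\Big)^{\oplus\mu_{ij}}.$$
*In particular, for $k>0$ and $D_{ij}=\max\{0,\min(2i,2j,i+j-k)\}$,*
$$\dim HF^+(M_{a,b,n},\mathfrak s_k)=\sum_{i,j}\mu_{ij}\Big((n-1)\big\lfloor D_{ij}^2/2\big\rfloor+\big\lceil D_{ij}^2/2\big\rceil+|Z_{ij}|\,(|i-j|-k)\Big).\tag{1}$$

Negative powers follow from $M_{a,b,-n}=-M_{a,b,n}$: replace $\mathcal T_\delta(\ell)$ by $\mathcal T_{2\ell-1-\delta}(\ell)$, and $\mathcal T_\delta(\infty)$ by $\mathcal T_{-\delta}(\infty)$. For $k=0$, one obtains $HF^+$ by replacing each $\mathcal T_\delta(\infty)$ by a tower with bottom degree $\delta+1$.

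For $a=n=1$ and $k>0$, the formula reduces to [JM1, Theorem 1.3] mod 2, gradings included. For $a=b=2$ and $k=1$, which the calculations listed above do not cover, it gives dimension $20n+29$.

**Theorem 2**, stated in Section 2, is a lattice formula for $HF^-$ of the boundary of any plumbing tree of oriented surfaces. It answers the higher-genus part of Zemke's question for trees. Self-plumbings are not treated.

The groups in [JM1] are free abelian. This fails in higher genus, so Theorem 1 cannot hold verbatim over $\mathbb Z$.

**Theorem 3.** *For every prime $p$ and every $n\ge1$, there are $a$ and $d$ such that, for all sufficiently large $b$, the group $HF^+(M_{a,b,n},\mathfrak s_{g-1-d};\mathbb Z)$ has an element of order $p$.*

## 2. Lattice homology in positive genus

### Weighted lattices

Let $w:\mathbb Z^r\to\mathbb Z$, and let $\Gamma\subset\mathbb Z^r$ be a group of translations, each changing $w$ by a constant. For a cube $\square$ of the unit cubulation of $\mathbb R^r$, let $w(\square)$ be the maximum of $w$ on its vertices. Let $C(w,\Gamma)$ be the direct product of one copy of $\mathbb F[[U]]$ for each $\Gamma$-orbit of cubes, with
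$$\partial\square=\sum_{\square'\text{ a facet of }\square}U^{w(\square)-w(\square')}\,\square'.$$

The following is a variant of the László–Némethi reduction theorem [LN].

**Lemma 4.** *Let $w(z,y)$, for $(z,y)\in\mathbb Z^r\times\mathbb Z$, be convex in $y$ and tend to $\infty$ as $|y|\to\infty$. Put $\bar w(z)=\min_yw(z,y)$. Suppose that for every cube $\square\subset\mathbb R^r$, some $y$ satisfies $w(\square\times\{y\})=\bar w(\square)$. Then $C(w,\Gamma)$ is quasi-isomorphic to $C(\bar w,\bar\Gamma)$, where $\bar\Gamma$ is the projection of $\Gamma$. The degree $\dim\square-2w(\square)$ is preserved.*

*Proof.* The growth condition makes $\Gamma\to\bar\Gamma$ injective. Send $\square\times\{y\}$ to $U^{w(\square\times\{y\})-\bar w(\square)}\square$, and $\square\times[y,y+1]$ to $0$. This converges on products and is a chain map.

Filter by $\dim\square$. The graded piece over $\square$ is the one-dimensional complex of the convex function $y\mapsto w(\square\times\{y\})$. Fix a minimizer $y_0$, and cancel each edge against its endpoint farther from $y_0$, which has coefficient $1$. The cancellation converges because the other coefficient is divisible by $U$ for all but finitely many edges. What remains is $\mathbb F[[U]]\cdot(\square\times\{y_0\})$, which maps isomorphically onto $\mathbb F[[U]]\cdot\square$. ∎

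### The formula

Let $G$ be a plumbing tree with vertex set $V$, genera $g_v$ and Euler numbers $e_v$. Let $Y(G)$ be the boundary of the plumbing. Orient the surfaces so that the intersection matrix $Q$ has $Q_{uv}=1$ on edges. No definiteness is assumed.

A *decoration* is a finite set with an involution $\iota$ and a function $A$ to $\frac12\mathbb Z$ satisfying $A\circ\iota=-A$. Given a decoration $S_v$ at each vertex, put $S=\prod_vS_v$. Consider pairs $(K,\xi)\in\mathbb Z^V\times S$ with $K_v\equiv e_v+2A(\xi_v)\pmod2$. Define
$$w_{K,\xi}(z)=-\tfrac12\,(K\cdot z+z^{\mathsf T}Qz)+\sum_{v:\ z_v\text{ odd}}A(\xi_v),\qquad z\in\mathbb Z^V.$$
The group $\mathbb Z^V$ acts on pairs by $z(K,\xi)=(K+2Qz,(\iota^{z_v}\xi_v)_v)$, and
$$w_{K,\xi}(z+z')=w_{K,\xi}(z)+w_{z(K,\xi)}(z').$$
Let $\Gamma_\xi\subset\ker Q$ be the stabilizer of $(K,\xi)$, and set
$$\mathbb{CF}(G;S)=\prod_{\text{orbits }[K,\xi]}C(w_{K,\xi},\Gamma_\xi).$$
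Its generators correspond to triples $[K,\xi,E]$ with $E\subset V$, standing for the cube $[0,1]^E$ with weight function $w_{K,\xi}$. When every $S_v$ is a point, this is the usual lattice complex $\mathbb{CF}(G)$ of [N, OSS].

The *genus $h$ decoration* is $S_h=\{+,-,0,0'\}^h$. Here $\iota$ exchanges $+$ and $-$ in every coordinate and fixes $0,0'$, while $A=\#(+)-\#(-)$.

**Theorem 2.** *Let $S=\prod_vS_{g_v}$. Let $K$ be a characteristic vector, and $\mathfrak s_K$ the restriction to $Y(G)$ of the corresponding spin$^c$ structure on the plumbing. Then, as relatively graded $\mathbb F[[U]]$-modules,*
$$HF^-(Y(G),\mathfrak s_K)\cong\bigoplus_{[\xi]\in S/\ker Q}H_*\,C(w_{K,\xi},\Gamma_\xi),$$
*where*
$$\deg\square=\dim\square+\sum_vA(\xi_v)-2w_{K,\xi}(\square).\tag{2}$$
*In all other spin$^c$ structures $HF^-$ vanishes.*

This applies to every product of Dehn twists along disjoint separating curves, with signs $\varepsilon_e=\pm1$ and parallel copies allowed. Indeed, the mapping torus bounds an achiral Lefschetz fibration over the disc with one singular fibre. That manifold is the plumbing on the dual tree of the curves, with $e_v=-\sum_{e\ni v}\varepsilon_e$.

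## 3. Proof of Theorem 2

The idea is that, mod 2, each summand contributed by genus at a vertex also occurs when the genus is replaced by suitably many $(-2)$-leaves. This reduces the problem to trees of spheres.

### Quoted results

Let $L_G\subset S^3$ be the plumbing link, with an unknot for each vertex, a clasp for each edge, and framing matrix $Q$.

**(A) Surgery modules and pairing** [MO, Z1, Z2]. A Morse-framed link in a closed 3-manifold has a type-$D$ module over a tensor power of Zemke's algebra $\mathcal K$. For a knot, idempotent $0$ is the knot complex over $\mathbb F[\mathscr U,\mathscr V]$, and idempotent $1$ is its localization, over $\mathbb F[U,T^{\pm1}]$. The element $\sigma\in\mathcal K$ records localization, and $\tau$ records the flip map. The variable $T$ has Alexander degree $1$, and the flip map shifts Alexander degree by the rational framing.

Pair the module of $L_G$ with the modules of framed knots $J_v$, one at each component. The result is the link surgery complex of the link obtained by summing $J_v$ into component $v$, with framings and gradings added. It computes $HF^-$ of the surgered manifold over $\mathbb F[[U]]$. For null-homologous $J_v$, it splits into spin$^c$ structures according to the ambient spin$^c$ structure and the total Alexander multigrading modulo $Q\mathbb Z^V$. The relative grading is the Maslov grading on each piece, shifted so that the structure maps have degree $-1$.

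**(B) The first page** [OSS, Proposition 4.4]. For the cube filtration on the surgery complex of $L_G$, the page $(E^1,d^1)$ is $\mathbb{CF}(G)$. The generator $[K^\circ,E]$ comes from the piece with idempotent $0$ exactly on $E$ and Alexander multigrading $\mathbf s$, where $K^\circ=2\mathbf s+\text{const}$. The maps $\sigma_v$ and $\tau_v$ give the facets $z_v=0$ and $z_v=1$.

**(C) Spheres** [Z3, Theorem 1.1]. For every tree $G'$ of spheres, $H_*\mathbb{CF}(G')\cong HF^-(Y(G'))$ as $\mathbb F[[U]]$-modules. We use no grading or spin$^c$ refinement of this statement.

### Two families of knots

For a decoration $S$, let $N(S)$ be the type-$D$ module with generators $\xi^0,\xi^1$ for $\xi\in S$, in idempotents $0$ and $1$, and
$$\delta^1\xi^0=\xi^1\otimes\sigma+(\iota\xi)^1\otimes T^{2A(\xi)}\tau,\qquad\delta^1\xi^1=0.$$

Let $B_h\subset\#^{2h}S^1\times S^2$ be the $0$-framed Borromean knot of genus $h$. Let $P_r\subset\#^{2r}\mathbb{RP}^3$ be obtained from a $(-r)$-framed unknot by $(-2)$-surgery on $2r$ meridians. Define the decoration $S'_r=\{+,-\}^{2r}$, where $\iota$ reverses all signs and $A=\frac14(\#(+)-\#(-))$.

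**Lemma 5.** *The modules of $B_h$ and $P_r$ are $N(S_h)$ and $N(S'_r)$, respectively.*

*Proof.* By [OS1, §9], the knot complex of $B_h$ is free on $\Lambda^*H^1(\Sigma_h)$, with zero differential. The summand $\Lambda^{h+j}$ has Alexander and Maslov degree $j$. Index the monomials in a symplectic basis $\{x_l,y_l\}$ by $S_h$, with $+,-,0,0'$ standing for $x_l\wedge y_l,\,1,\,x_l,\,y_l$. Mod 2, the flip map exchanges $1$ and $x_l\wedge y_l$ in each factor and fixes $x_l$ and $y_l$ ([OS2, §5], [JM3, §3]; see also [V, §2]). Thus it is $\iota$. The Alexander grading forces the power of $T$.

The knot $P_r$ is the connected sum of $2r$ cores of genus-one Heegaard splittings of $\mathbb{RP}^3$. The complex of one core has a single generator in each spin$^c$ structure, with Alexander degrees $\pm\frac14$. By the Künneth formula, the complex of $P_r$ has a single generator $\xi\in S'_r$ in each spin$^c$ structure, of Alexander degree $A(\xi)$.

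The flip map is a homogeneous isomorphism that changes the spin$^c$ structure by $PD[P_r]$. It therefore sends $\xi$ to $\iota\xi$ times a power of $T$. The rational framing is $-r+2r\cdot\frac12=0$, so the exponent is $2A(\xi)$. ∎

### The spectral sequence

For any decorations, let $\mathcal C(S)$ be the pairing of the module of $L_G$ with the modules $N(S_v)$. As a module, it is the surgery complex of $L_G$ tensored with $\mathbb F^S$. The differential is changed only in that each occurrence of $\tau_v$ also multiplies by $T_v^{2A(\xi_v)}$ and applies $\iota$ to $\xi_v$.

**Lemma 6.** *The page $(E^1,d^1)$ of the cube filtration on $\mathcal C(S)$ is $\mathbb{CF}(G;S)$.*

*Proof.* By (B), the generators are $[K^\circ,E]\otimes\xi$, and the exponents of $U$ are those of $\mathbb{CF}(G)$. In idempotent $1$, multiplication by $T_v$ is an isomorphism raising $K_v^\circ$ by $2$. So $\tau_v$ changes $K^\circ$ by $2Q\mathbf 1_v+4A(\xi_v)\mathbf 1_v$.

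Set $K_v=K^\circ_v+2A(\xi_v)$ for every $v$. Then $\sigma_v$ fixes $(K,\xi)$, and $\tau_v$ sends it to $\mathbf 1_v(K,\xi)$. For $z\in\{0,1\}^V$ we have $w_{K,\xi}(z)=-\frac12(K^\circ\cdot z+z^{\mathsf T}Qz)$. Hence the exponents of $U$ also agree with those of $\mathbb{CF}(G;S)$. ∎

**Lemma 7.** *Let a complex of $\mathbb F[[U]]$-modules have a finite filtration. Suppose that its homology $H$ is finitely generated and abstractly isomorphic to $E^2$. Then $E^2=E^\infty$, and the filtration on $H$ splits.*

*Proof.* Since $H$ and $E^2$ have equal rank, every $d^r$ with $r\ge2$ has torsion image. So the torsion submodule of $E^{r+1}$ is $(\ker d^r\cap\operatorname{Tors}E^r)/\operatorname{im}d^r$. Its dimension is strictly smaller than that of $\operatorname{Tors}E^r$ unless $d^r=0$. Since $\dim\operatorname{Tors}H\le\dim\operatorname{Tors}E^\infty$, all these differentials vanish.

Now $H\cong\operatorname{gr}H$. For each $l$, the function $N\mapsto\dim N/U^lN$ is subadditive on short exact sequences. It must therefore be additive on each sequence $0\to F_{p-1}H\to F_pH\to\operatorname{gr}_pH\to0$. So these sequences stay exact modulo every $U^l$. They are thus pure, and pure sequences of finitely generated $\mathbb F[[U]]$-modules split. (This step is a case of Miyata's splitting theorem.) ∎

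### Comparison with a tree of spheres

Choose integers $r_v\ge0$, and put $S'=\prod_vS'_{r_v}$. Let $G'$ be the tree of spheres obtained from $G$ by forgetting genera, replacing $e_v$ by $e_v-r_v$, and attaching $2r_v$ leaves of weight $-2$ at $v$. By (A) and Lemma 5, $H_*\mathcal C(S')\cong HF^-(Y(G'))$.

We claim that $\mathbb{CF}(G')$ is quasi-isomorphic to $\mathbb{CF}(G;S')$. Let $K'$ be characteristic for $G'$. The coordinate $y$ of a new leaf $u$ at $v$ enters the weight as $y^2-ty$, where $t=z_v+K'_u/2$. Consecutive values of $t$ have a common minimizer $y$, so Lemma 4 applies. The minimum is $-t^2/4+\frac14[t\text{ odd}]$, where brackets denote an indicator.

Eliminating all the new leaves therefore gives $w_{K,\xi}$ up to a constant, where
$$K_v=K'_v+\sum_uK'_u/2,\qquad \xi_v=\big((-1)^{K'_u/2}\big)_u,$$
and $u$ ranges over the new leaves at $v$. This is a bijection from characteristic vectors $K'$, modulo translations in the leaf directions, to pairs $(K,\xi)$. It is $\mathbb Z^V$-equivariant, which proves the claim.

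By Lemma 6 and (C),
$$E^2(\mathcal C(S'))\cong H_*\mathbb{CF}(G')\cong HF^-(Y(G'))\cong H_*\mathcal C(S').$$
So Lemma 7 applies to $\mathcal C(S')$. Both of its conclusions pass to filtered direct summands.

Now let $S=\prod_vS_{g_v}$. The standard surgery diagram of $Y(G)$ is $L_G$ with $B_{g_v}$ summed into component $v$. Thus $H_*\mathcal C(S)\cong HF^-(Y(G))$.

The filtered complex $\mathcal C(S)$ is the direct sum of the complexes $\mathcal C(\prod_vO_v)$, over all choices of an $\iota$-orbit $O_v\subset S_{g_v}$ at each vertex. A one-point orbit is $S'_0$. A two-point orbit has $A=\pm j$ with $0\le j\le g_v$, so it is isomorphic to an orbit in $S'_{2g_v}$. Hence each $\mathcal C(\prod_vO_v)$ is a filtered direct summand of some $\mathcal C(S')$. It follows that the spectral sequence of $\mathcal C(S)$ degenerates at $E^2$ and that the filtration on its homology splits.

It remains to identify spin$^c$ structures and gradings. The vector $K$ in Lemma 6 is twice the total Alexander multigrading plus a constant. By (A), its class modulo $2Q\mathbb Z^V$ records the spin$^c$ structure, and only the structures $\mathfrak s_K$ occur.

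For fixed $K$, the generators $[K,\xi,\emptyset]$ have relative Maslov degrees $\sum_vA(\xi_v)$. Requiring every $\sigma_v$ and $\tau_v$ to have degree $-1$ then gives (2). Finally, the splittings can be chosen graded: take homogeneous generators of the cyclic summands of each quotient, and replace their lifts by the homogeneous components of the same degree. ∎

## 4. Proof of Theorem 1

### Reduction to the plane

The tree for $M_{a,b,n}$ is a chain $v_0,\dots,v_n$. Its ends have weight $-1$ and genera $a$ and $b$. The other vertices are $(-2)$-spheres. Thus $z^{\mathsf T}Qz=-\sum_l(z_{l-1}-z_l)^2$, and $\ker Q$ is generated by the fibre class $(1,\dots,1)$.

Take $K=(1,0,\dots,0,-1-2k)$, which represents the conjugate of $\mathfrak s_k$. For $(\xi,\eta)\in S_a\times S_b$ the weight is
$$\sum_{l=1}^nq_1(z_{l-1}-z_l)+kz_n+A(\xi)[z_0\text{ odd}]+A(\eta)[z_n\text{ odd}],\qquad q_1(t)=\tfrac12t(t-1).$$

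Let $q_r(m)$ be the minimum of $\sum_{l=1}^rq_1(t_l)$ over integers with sum $m$. It is attained exactly when the $t_l$ differ by at most one. Hence $q_r(m+1)-q_r(m)=\lfloor m/r\rfloor$, and $q_n=q$.

We eliminate $z_1,\dots,z_{n-1}$ in order, using Lemma 4. At step $r$ write $(x,y,x')=(z_0,z_r,z_{r+1})$. The variable $y$ occurs in $q_r(x-y)+q_1(y-x')$. The minimum is $q_{r+1}(x-x')$, attained when $y-x'$ is the floor or ceiling of $(x-x')/(r+1)$.

To check the hypothesis of Lemma 4, consider a cube on which $(x,x')=(x_0+\epsilon,x'_0+\epsilon')$ with $\epsilon,\epsilon'\in\{0,1\}$. Write $x_0-x_0'=(r+1)t+\rho$ with $0\le\rho\le r$.

* If $\rho\ne0$, then $y=x_0'+t+1$ is optimal at all four corners.
* If $\rho=0$, then $y=x_0'+t$ is optimal except at the corner $(1,1)$, and $y=x_0'+t+1$ is optimal except at $(0,0)$. In each case the excess is $1$.

In the second case, if the cube omits the corner $(1,1)$ we are done. Otherwise let $W_{\epsilon\epsilon'}$ be the maximum of $\bar w$ over the vertices of the cube at corner $(\epsilon,\epsilon')$. Since $x$ interacts only with $x'$ in $\bar w$, we have $W_{00}+W_{11}=W_{10}+W_{01}-1$. So one of $W_{00},W_{11}$ is strictly below the overall maximum, and the corresponding choice of $y$ works.

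We are left with $(x,y)=(z_0,z_n)$. Put $i=|A(\xi)|$ and $j=|A(\eta)|$. If $A(\xi)\ge0$, call odd $x$ *high* and even $x$ *low*. If $A(\xi)<0$, reverse these labels. Label $y$ in the same way using $\eta$. After adding a constant to the weight,
$$w=u+i\,[x\text{ high}]+j\,[y\text{ high}],\qquad u=q(x-y)+ky,\qquad \deg\square=\dim\square+i+j-2w(\square).\tag{3}$$
The group $\Gamma$ is generated by $(2,2)$, or by $(1,1)$ if $\iota$ fixes both $\xi$ and $\eta$.

Write $m=x-y$. A unit step right, left, up or down changes $u$ by, respectively,
$$s(m),\qquad-s(m-1),\qquad k-s(m-1),\qquad s(m)-k.\tag{4}$$
So $u$ is convex on rows and on columns. On row $y$ its minimum set is the *valley* $I_y=\{0\le m\le n\}$. On a column its minimum set is the valley $\{kn\le m\le kn+n\}$. Every valley contains both parities, since $n\ge1$.

By (4), the substitution $(x,y)\mapsto(y+(k+1)n,x)$ preserves $u$ up to a constant. It exchanges $i$ with $j$ and exchanges the two kinds of valley. It therefore suffices to treat $i\le j$. The exchange of valleys accounts for the choice $m_0=kn$ when $i>j$.

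### The case $i=0$

There are $\mu_{0j}$ orbits of pairs $(\xi,\eta)$. For $j=0$ this count includes the $2^g$ fixed pairs. Adjacent rows have a common minimizing $x$, so Lemma 4 leaves the weight $ky+j[y\text{ high}]$ on a line.

For a free orbit, the quotient has two vertices and two edges. If $j\ge k$, cancelling one pair leaves the cone of $U^{j-k}(1+U^{2k})$ on $\mathbb F[[U]]$, with target in degree $j$. If $j<k$, the determinant of the differential is the unit $1+U^{2k}$, and the complex is acyclic. For a fixed pair we get the cone of $1+U^k$.

In all cases the homology is $\mathcal E_0$ if $j\ge k$, and zero otherwise. This agrees with the theorem, since $\lambda_m,\lambda'_m\le0$ when $i=0$.

### The case $1\le i\le j$

There are $2\mu_{ij}$ orbits, all free. Choose representatives with $A(\eta)>0$. Then $\mu_{ij}$ of them have each sign of $A(\xi)$. Take one of each sign. Across these two complexes, every integer $m$ occurs for exactly one $\Gamma$-orbit of (low, low) points, and for exactly one $\Gamma$-orbit of (high, high) points.

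Following [N], let $X_t\subset\mathbb R^2$ be the union of the cubes of weight at most $t$, and regard $U^l\square$ as a cell of $X_{w(\square)+l}$. Translation by $(2,2)$ takes $X_t$ to $X_{t+2k}$. Hence
$$H_*C(w,\Gamma)=\bigoplus_{t\bmod2k}H_*^{BM}(X_t)\quad(k>0),\qquad H_*C(w,\Gamma)=\prod_tH_*(X_t/\Gamma)\quad(k=0).$$
Here $BM$ denotes Borel–Moore homology, and $U$ is induced by $X_t\subset X_{t+1}$. The group $H_2$ vanishes, and $H_0$ has the compact components as a basis. By duality in the plane or cylinder, $H_1$ is the reduced $H^0$ of the complement, with $U$ acting by restriction.

**The module $H_0$.** Suppose $X_t$ contains a point with $x$ high. By convexity, it contains the valley of that row and the segment joining the point to it. The same holds in a column if $y$ is high. So isolated points are (low, low). By (4), a (low, low) point $p$ is an isolated point of $X_t$ exactly when
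$$w(p)\le t<w(p)+\lambda_m.\tag{5}$$

*Every other component contains $I_y$ for some low $y$.* It suffices to find a (high, low) point in the component. It certainly contains a point with a high coordinate. If $y$ is high there, move to a point with $y$ low in the valley of that column. If $x$ is high, we are done. Otherwise the new point has $u\le t-j$. One of its horizontal neighbours has no larger value of $u$, and so has weight at most $t-j+i\le t$. This neighbour is (high, low).

For $y$ low, $I_y\subset X_t$ exactly when $t\ge ky+i$. If $t<ky+j-k$, the rows $y\pm1$ miss $X_t$, so all components meeting row $y$ are bounded segments.

*If $t\ge ky+\max(i,j-k)$, then $I_y$ is joined to $I_{y-2}$ in $X_t$.* To see this, choose the low $x\in\{y-1,y\}$. The points $(x,y)$, $(x,y-1)$ and $(x,y-2)$ have weights at most $ky+1$, $ky+j-k$ and $ky-2k+1$. The first lies in or next to $I_y$, and the last lies in or next to $I_{y-2}$. Iterating shows that the component is unbounded in the plane.

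If $j-i<k$, the compact components are therefore just the isolated points. By (3) and (5), they give the summands $\mathcal T_{\delta_m}(\lambda_m)$.

If $j-i\ge k$, then $\alpha=\beta=i$. Choose a low point $p_y\in I_y$ in each low row, $\Gamma$-equivariantly. Any choice works, and we take $m\in\{0,1\}$. For $k>0$, the class $[p_y]$ is nonzero exactly for $ky\le t<ky+j-k$. For $k=0$, it is nonzero for all $t\ge0$.

Let $p$ be any other low point of that row with $\lambda_m>0$. Then $w(p)\ge w(p_y)$. Since $\alpha=\beta=i$, a horizontal neighbour of $p$ enters $X_t$ at $t=w(p)+\lambda_m$, and this joins $p$ to $p_y$. So $[p]+[p_y]$ generates a copy of $\mathcal T_{\delta_m}(\lambda_m)$. At each level, the nonzero classes among the $[p_y]$ and the $[p]+[p_y]$ form a basis of $H_0$.

We have obtained the summands $\mathcal T_{\delta_m}(\lambda_m)$ for $m\notin Z_{ij}$. We have also obtained the $\mathcal E_m$, except for their second summands when $k=0$.

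**The module $H_1$.** The complement of $X_t$ is the union of the open stars of the lattice points with $w>t$. Its components are those of the set $\{w>t\}$, with diagonal neighbours also counted as adjacent.

Suppose a point of this set has a low coordinate. By convexity, $u$ is nondecreasing along one of the two rays from it in that coordinate direction. That whole ray lies in $\{w>t\}$. So a component containing no horizontal or vertical ray is a single (high, high) point $p$.

By (4), such a point $p$ lies in $\{w>t\}$ while its four axis neighbours do not exactly when
$$w(p)-\lambda'_m\le t<w(p).\tag{6}$$
Its diagonal neighbours are then excluded too. Indeed, if $p,p_1,p',p_2$ are the corners of a unit square in cyclic order, then $w(p')\le w(p_1)+w(p_2)-w(p)+1\le t$.

The indicator function of this component generates a cyclic module of length $\lambda'_m$. Its degree is $1+i+j-2(w(p)-\lambda_m')\equiv\delta'_m\pmod{2k}$.

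If $k>0$, there is just one other component. Every axis ray eventually enters $\{u>t\}$. From there, steps by $(1,1)$ increase $u$ and lead into the half-plane $\{ky>t\}$. This half-plane lies in $\{u>t\}$ because $q\ge0$. Thus $H_1$ is the sum of the modules given by (6).

If $k=0$, every other component contains an end of the cylinder. For $t<j$, a high row joins the two ends in the complement. For $t\ge j$, the path from $I_y$ to $I_{y-2}$ gives an essential loop in $X_t/\Gamma$, which separates the ends. Take the indicator function of one end's component at $t=j$. It generates a free summand complementary to the modules given by (6), in degree $1+i-j$. This is the remaining summand of $\mathcal E_m$, and the module formula is proved.

### The dimension

We have $\alpha+\beta=\min(2i,2j,i+j-k)$ and $\sum_{l=0}^D\min(l,D-l)=\lfloor D^2/4\rfloor$. Put $D=D_{ij}$.

The positive $\lambda_m$ and $\lambda'_m$ with $n\nmid m$ sum to $2(n-1)\lfloor D^2/4\rfloor=(n-1)\lfloor D^2/2\rfloor$. Those with $n\mid m$ sum to $\lfloor(D+1)^2/4\rfloor+\lfloor(D-1)^2/4\rfloor=\lceil D^2/2\rceil$. Each $m\in Z_{ij}$ replaces the length $\lambda_m=\min(i,j)$ by $\max(i,j)-k$. This gives (1). ∎

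## 5. Proof of Theorem 3

We now work over $\mathbb Z$, and $i,j$ denote the two filtrations on $CFK^\infty$. Let $Y$ be $(-1/n)$-surgery on $B_a$, with its unique torsion spin$^c$ structure. The dual knot $J\subset Y$ is the binding of the genus $a$ open book whose monodromy is the $n$-th power of the boundary twist. So $M_{a,b,n}$ is $0$-surgery on $J\#B_b$.

**Step 1: $HF^+(Y)$ has $p$-torsion for large $a$.** Let $R=\Lambda^*H_1(\Sigma_a)\otimes\mathbb Z[U]$, with $H_1$ in degree $-1$. By [OS1, §9], $CFK^\infty(B_a)$ has zero differential, and $\gamma\in H_1(\Sigma_a)$ acts as contraction with $\gamma$ plus $U\,PD(\gamma)\wedge$. Acting on the top form identifies this complex with $R[U^{-1}]$.

Under this identification, $\{i\le0\}$ is $R$ and $\{j\le0\}$ is $e^{\theta/U}R$. Here $\theta=\sum_l\gamma_l\gamma'_l$ for a suitably signed symplectic basis, and
$$e^{x\theta/U}=\prod_l(1+x\gamma_l\gamma'_l/U).$$
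To check this in genus one, note that $1+\gamma\gamma'/U$ takes the top form to $\pm U^{-1}$ times the bottom form. The general case is a tensor product. The flip map is graded and $R$-linear, and takes $\{j\le0\}$ onto $\{i\le0\}$. It is therefore $\pm e^{-\theta/U}$; compare [JM3].

The surgery formula [OS2, OS3] computes $HF^+(Y)$ as $H_*(\mathbb X^\infty/\mathbb X^-)$. Here $\mathbb X$ is a sufficiently long finite zigzag beginning and ending with a target. The targets are indexed by integers $x$, and targets $x$ and $x+1$ are joined by the source $A_{s(x)}$. In $\mathbb X^\infty$, the maps from this source to these two targets are $\pm U^{s(x)}e^{-\theta/U}$ and $1$, respectively.

Thus $H_*(\mathbb X^\infty)=R[U^{-1}]$. The map from sources to targets is injective, so $H_*(\mathbb X^-)$ is generated by the targets. Up to a degree shift, $HF^+(Y)$ therefore contains
$$R[U^{-1}]\Big/\sum_xU^{q(x)}e^{-x\theta/U}R.$$
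Put $t=q(p)$. In degree $-2t$, this group is the cokernel of
$$\Phi:\bigoplus_{x:\ q(x)\le t}R_{-2(t-q(x))}\to R[U^{-1}]_{-2t},\qquad(f_x)\mapsto\sum_xU^{q(x)}e^{-x\theta/U}f_x.$$
Since $e^{-p\theta/U}\equiv1\pmod p$, the vector with $f_0=U^t$, $f_p=-1$ and all other entries zero lies in the kernel mod $p$.

On the other hand, $\Phi$ is injective over $\mathbb Q$ for large $a$. Set $U=1$, so that the $f_x$ are forms of degree at most $2t$. Use the Lefschetz decomposition $\Lambda^*_{\mathbb Q}=\bigoplus_l\mathrm{Prim}^l\otimes\mathbb Q[\theta]/\theta^{a-l+1}$. An element of the kernel gives, for each primitive basis vector, a congruence
$$\sum_xc_x(\theta)e^{-x\theta}\equiv0\pmod{\theta^{a-2t+1}},\qquad\deg c_x\le t.$$
Let $\nu=\#\{x:q(x)\le t\}$, which does not depend on $a$. The left side solves a constant-coefficient linear differential equation of order $\nu(t+1)$. Once $a-2t+1\ge\nu(t+1)$, it must vanish identically, and then every $c_x$ is zero.

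So $\Phi$ is injective but is not injective mod $p$. Its cokernel therefore has $p$-torsion. Fix such an $a$.

**Step 2: passing to the connected sum.** Let $C=CFK^\infty(Y,J)$. The complex $C\{j\ge-P\}$ computes $HF^+(Y)$ with degrees lowered by $2P$. The degrees in $C\{i\ge0\}$ are bounded below. So for large $P$, the homology of $C\{i<0,\ j\ge-P\}$ has $p$-torsion.

Fix such a $P$, and put $d=a-1+P$ and $k=g-1-d=b-P$. For $C'=CFK^\infty(J\#B_b)$, the Künneth formula gives
$$C'\{i<0,\ j\ge k\}\simeq\bigoplus_{r\ge0}\Lambda^{2b-r}H^1(\Sigma_b)\otimes C\{i<0,\ j\ge r-P\},$$
with the $r$-th summand shifted in degree by $b-r$. The summands with $r>d$ are acyclic, because $J$ has genus $a$. The homology therefore has $p$-torsion, coming from $r=0$, and lies in a degree interval whose length is independent of $b$.

**Step 3: the zero surgery.** We use the degree argument of [OS1, §9] and [JM1, §2]. The surgery triangle places $HF^+(M_{a,b,n},\mathfrak s_k)$ opposite a map
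$$v+f:H_*C'\{i\ge0\text{ or }j\ge k\}\to H_*C'\{i\ge0\},$$
where $v$ is induced by projection and $f$ lowers degree by at least $2k$.

Take coefficients in $\mathbb Q$ or $\mathbb F_p$. By Step 2, $v$ is an isomorphism outside a degree interval $\Delta$ whose length is independent of $b$. For large $b$, this length is less than $2k$.

Filter both sides by the degrees below $\Delta$, in $\Delta$, and above $\Delta$. On the two outer graded pieces, $v+f$ is an isomorphism, because degrees are bounded below. On the middle piece it equals $v$. Hence, over either field,
$$\dim HF^+(M_{a,b,n},\mathfrak s_k)=\dim\ker v+\dim\operatorname{coker}v=\dim H_*C'\{i<0,\ j\ge k\}.$$
By Step 2, this dimension is larger over $\mathbb F_p$ than over $\mathbb Q$. The integral group is finitely generated since $k\ne0$, so it has an element of order $p$. ∎
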